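# Dynamic coherent backscattering in three-dimensional media beyond the diffusion approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the dynamic coherent backscattering (CBS) profile of a three-dimensional slab without making the diffusion approximation. The medium obeys radiative transfer with a general phase function, mode conversion and resonant energy storage. Its surfaces may be smooth or rough. Near its peak, the profile reduces to the solution of a scalar boundary-value problem, with an error that is exponentially small in time, uniformly in the thickness and the reflectivity. The rate at which the cone narrows differs from the Boltzmann diffusion coefficient by a bulk term and a surface term, both of which we obtain. For a half-space supporting one wave mode, we show that the late-time cone uniquely determines the energy velocity, the scattering mean free path and the entire phase function, even when absorption and surface reflection are unknown.

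## 1 Introduction

Waves that follow the same path through a disordered medium in opposite directions interfere constructively near backscattering [1,2]. After pulsed excitation the resulting cone narrows with time, and its normalized shape gives access to transport parameters independently of absorption [3]. Cobus, van Tiggelen, Derode and Page [4] developed this method for ultrasound in three dimensions. Using a diffusion kernel, they obtained $D_B=0.74\pm0.03$ mm²/µs in a slab of brazed beads. In that theory the exponent of the cone contains $D_B$ alone, so the energy velocity $v_E$ could only be placed between 0.2 and 0.6 mm/µs, using an outside estimate of the transport mean free path $\ell^*$. Moreover, the slab was only three to six times $\ell^*$ thick, and the error of the diffusion kernel was not determined. Later extensions to localization [5] and to structurally anisotropic media [6] also rest on a diffusion equation.

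Several results go beyond diffusion. The static cone is known exactly for isotropic scattering [7] and has been analysed for general phase functions [8]. Time-dependent reflectances can be evaluated numerically from spherical-harmonic expansions [9]. Monte Carlo studies by Pattelli, Mazzamuto and co-workers [10] showed that the transverse spreading rate in a slab exceeds the diffusive value, but left its relation to the medium and the boundaries open. The closest analytical precedents are the asymptotic theory of thick layers [11] and the theory of pulsed neutrons, where decay rates are expanded in wave number [12] and extrapolation lengths depend on it [13].

Here we solve the transport problem for the dynamic cone with a controlled, exponentially small error. The main result is Eq. (17). It contains the diffusion theory of Ref. [4] as its lowest order, gives the transverse spreading rate of a finite slab, and shows what else the cone can measure. The work is entirely analytical.

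## 2 Geometry and transport model

A slab $0<z<L$ is illuminated at $z=0$ by a pulsed plane wave. Let $\mathbf q$ be the component along the surface of the sum of the incident and outgoing wave vectors, and take $x$ along $\mathbf q$. As in Ref. [4], we retain ladder and maximally crossed diagrams. By reciprocity, the coherent intensity is then the Fourier transform $I(q,t)$ of the incoherent intensity with respect to the separation of the entry and exit points [2,8]. The profile relative to its background is $1+I(q,t)/I(0,t)$. Paths with no distinct reciprocal partner, such as single scattering, decay at the collision rate and fall within our error term.

Energy is carried by finitely many modes $j$, with speeds $v_j\ge0$ and equipartition weights $\pi_j>0$. A state consists of a mode and a direction $\boldsymbol\Omega$, and has velocity $\mathbf V=v_j\boldsymbol\Omega$. Longitudinal and shear waves are two such modes [14]. A mode with $v_j=0$ represents energy held in resonant scatterers [15]. Polarization memory within a mode is neglected.

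We write $\langle f\rangle=\sum_j\pi_j\int f\,d\Omega/4\pi$, with $\langle1\rangle=1$. After a Laplace transform in time, the specific intensity divided by its equipartition weight obeys

$$V_z\,\partial_z\psi+M\psi=0,\qquad M=s+iqV_x+C. \tag{1}$$

The collision operator $C$ is real, bounded and symmetric for the product $\langle fg\rangle$, and commutes with rotations and reflections. It conserves energy, $C1=0$, and relaxes all other distributions: $\langle\bar fCf\rangle\ge\gamma\langle|f-\langle f\rangle|^2\rangle$ with $\gamma>0$. Rotational symmetry gives

$$\boldsymbol\xi\equiv C^{-1}\mathbf V=\ell_j^*\boldsymbol\Omega,\qquad D_B=\langle V_z\xi_z\rangle. \tag{2}$$

We assume $\ell_j^*>0$ for the propagating modes. In the *one-mode case* the speed is $v_E$, and $C$ has eigenvalue $\gamma_l=(v_E/\ell_s)(1-g_l)$ on spherical harmonics of degree $l$. Here $\ell_s$ is the scattering mean free path and the $g_l$ are the Legendre moments of the phase function. Then $\ell^*=v_E/\gamma_1$ and $D_B=v_E\ell^*/3$.

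On states with $V_z>0$, let $\psi_+$ denote $\psi$, and let $\psi_-$ denote $\psi$ in the mirror direction $\Omega_z\to-\Omega_z$. For such functions we use the bilinear flux product $(f,g)=\langle V_zfg\,1_{V_z>0}\rangle$ and the norm $\|f\|_\partial^2=(\bar f,f)$. At $z=0$, the boundary condition and the detected signal are

$$\psi_+=\mathcal R\psi_-+S,\qquad \hat I(q,s)=(\Pi S,\psi_-). \tag{3}$$

The real source $S$, with $\|S\|_\partial<\infty$, describes how the incident wave feeds the internal states. A collimated beam is represented by a narrow $S$. The operator $\Pi$ is a rotation by $\pi$ about $z$, so detection is reciprocal to emission.

The reflection operator $\mathcal R$ preserves positivity, has norm at most one, and is symmetric by reciprocity. It commutes with rotations about $z$ and with reflections in planes containing $z$. These conditions allow for angle-dependent reflection, roughness and mode conversion. A perfect mirror has $\mathcal R=1$. The second face is identical and has no source.

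For a Gaussian pulse of duration $\sigma$,

$$I(q,t)=\int\frac{ds}{2\pi i}\,F(s)\,e^{st}\,\hat I(q,s),\qquad F(s)=e^{\sigma^2s^2/2}, \tag{4}$$

along a vertical line to the right of all singularities. Absorption is restored in Sec. 4. Below, $\|\psi\|^2=\int\langle|\psi|^2\rangle dz$. The constants implied by $\lesssim$ depend on the bulk medium, but not on $L$ or $\mathcal R$.

## 3 Theory

We first need the diffusion mode of the infinite medium. Zero is a simple isolated eigenvalue of $C$. For a small complex vector $\mathbf p$, the operator $C+i\mathbf p\cdot\mathbf V$ therefore has an analytic eigenvalue $\Lambda$ near zero, with eigenvector $u$ normalized by $\langle u\rangle=1$ [16]. By isotropy, $\Lambda$ depends only on $p^2$. Solving order by order gives

$$\begin{aligned}
u&=1-i\,\mathbf p\cdot\boldsymbol\xi-C^{-1}\big[(\mathbf p\cdot\mathbf V)(\mathbf p\cdot\boldsymbol\xi)-D_Bp^2\big]+\dots,\\
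\Lambda(p^2)&=D_Bp^2+Ep^4+\dots,\qquad E=D_B\langle\xi_z^2\rangle-\langle WC^{-1}W\rangle,
\end{aligned} \tag{5}$$

where $W=V_z\xi_z-D_B$. Expansions of this kind are classical [12].

Put $\mathbf p=(q,0,k)$, $w=k^2$ and $s=-\Lambda(w+q^2)$. Since $D_B>0$, we can use $(w,q)$ in place of $(s,q)$ near the origin. Write $u=u_e-iku_o$, where $u_e$ and $u_o$ are even and odd under the mirror. Both are analytic in $(w,q)$, and at the origin they equal $1$ and $\xi_z$. They satisfy

$$Mu_e=-wV_zu_o,\qquad Mu_o=V_zu_e,\qquad \Delta\equiv\langle u_oV_zu_e\rangle=\Lambda'\langle u^2\rangle. \tag{6}$$

The first two relations are the even and odd parts of the eigenvalue equation. The third follows by differentiating that equation in $k$ and pairing with $u$.

For any solution of Eq. (1), define $K=\langle u_oV_z\psi\rangle$ and $J=\langle u_eV_z\psi\rangle$. These generalize Chandrasekhar's $K$-integral and the flux [17]. The symmetry of $M$ and Eq. (6) give

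$$K'=-J,\qquad J'=wK. \tag{7}$$

Thus $\varphi=K/\Delta$ obeys $\varphi''+w\varphi=0$ exactly, even next to the surfaces. By Eq. (6), $u_e\varphi-u_o\varphi'$ is itself a solution of Eq. (1), with the same $K$ and $J$. Hence

$$\psi=u_e\varphi-u_o\varphi'+b, \tag{8}$$

where the boundary layer $b$ solves Eq. (1) with $K=J=0$.

We split the problem into parts that are even and odd about the midplane, so that $\hat I=(\hat I^++\hat I^-)/2$. Each part is solved on $0<z<L/2$, with source $S$ and the condition $\psi_+=\pm\psi_-$ at $L/2$. This condition makes $\varphi'$ or $\varphi$ vanish there, so $\varphi'(0)=-m^\pm\varphi(0)$, with

$$m^+=-k\tan(kL/2),\qquad m^-=k\cot(kL/2). \tag{9}$$

For a half-space, $m=\sqrt{-w}$. We often omit the label $\pm$.

Two estimates control the solutions when $\psi_+-\mathcal R\psi_-=f$ at $z=0$:

$$\|\psi_\pm(0)\|_\partial\lesssim\|\psi\|,\qquad \mathrm{Re}\int\langle\bar\psi M\psi\rangle dz\lesssim\|f\|_\partial\|\psi\|. \tag{10}$$

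For the first, multiply Eq. (1) by $\mathrm{sgn}(V_z)\,\bar\psi\,\max(1-z/\ell_0,0)$, with a fixed $\ell_0\le L/2$, and integrate the real part. Imaginary multiplication terms drop out, so the bound is uniform in $\mathrm{Im}\,s$ and real $q$ for bounded $\mathrm{Re}\,s$. For the second, multiply by $\bar\psi$. The integral equals $(\|\psi_+\|_\partial^2-\|\psi_-\|_\partial^2)/2$ at $z=0$, and $\|\psi_+\|_\partial-\|\psi_-\|_\partial\le\|f\|_\partial$.

To construct the boundary layer, we use the damping device known from stationary half-space problems [18]. With a fixed $\alpha>0$, consider

$$V_zb'+\tilde Mb=0,\qquad \tilde Mb=Mb+\alpha V_zu_o\langle u_oV_zb\rangle,\qquad b_+-\mathcal Rb_-=f, \tag{11}$$

with the same midplane condition. At $w=q=0$, the operator $C$ is strictly positive except on constants, and the added term is positive on constants. So $\mathrm{Re}\,\tilde M$ is bounded below by a positive constant near the origin.

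Equation (10), applied with $\tilde M$, then gives $\|b\|+\|b_\pm(0)\|_\partial\lesssim\|f\|_\partial$. The bound persists if a volume source is added and its norm included on the right. It also persists as $\tilde M$ is deformed linearly to a positive constant and $\mathcal R$ to zero, where the problem is explicitly solvable. By the method of continuity, Eq. (11) has a unique solution $b=\mathcal Bf$, analytic and uniformly bounded near $w=q=0$.

For this solution, Eq. (7) is replaced by $K'=-J$ and $K''=(\alpha\Delta-w)K$, with $K$ or $K'$ zero at the midplane. The coefficient $\alpha\Delta-w$ has positive real part. Multiplying by $\bar K$ and integrating shows that $K(0)=0$ forces $K\equiv J\equiv0$. Thus $\mathcal Bf$ is a true boundary layer exactly when the number $\kappa[f]\equiv K(0)$ vanishes.

Inserting Eq. (8) into Eq. (3) gives

$$f=S-(1-\mathcal R)u_e\,\varphi(0)+(1+\mathcal R)u_o\,\varphi'(0). \tag{12}$$

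The condition $\kappa[f]=0$ is therefore a Robin condition:

$$\varphi'(0)=h\varphi(0)-X,\qquad h=\frac{\kappa[(1-\mathcal R)u_e]}{\beta},\qquad X=\frac{\kappa[S]}{\beta}, \tag{13}$$

where $\beta=\kappa[(1+\mathcal R)u_o]$.

We must check that $\beta$ stays away from zero for every surface. At the origin let $b=\mathcal B(1+\mathcal R)\xi_z$. The function $b-\xi_z$ satisfies the boundary condition with no source, so at $z=0$

$$0\ge\langle V_z(b-\xi_z)^2\rangle=2\int\langle b\tilde Mb\rangle dz-2\beta .$$

Hence $\beta\gtrsim\|b\|^2\gtrsim\|(1+\mathcal R)\xi_z\|_\partial^2\ge\|\xi_z\|_\partial^2$. The last step uses $\xi_z>0$ on entering states and the positivity of $\mathcal R$. By Cauchy's estimates, a lower bound on $|\beta|$ holds in a fixed neighbourhood of the origin. There, $h$ and $X$ are analytic and bounded uniformly in $L$ and $\mathcal R$.

The reflection $x\to-x$ shows that $h=h(w,q^2)$. Complex conjugation shows that, for real arguments, $h$ is real and $X(-q)=\overline{X(q)}$.

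The dependence of $h$ and $X$ on $L$ is exponentially weak. For small $\zeta>0$, the function $e^{\zeta z}b$ solves Eq. (11) with the still positive operator $\tilde M-\zeta V_z$. The half-space layer therefore violates the midplane condition only by $O(e^{-\zeta L/2})$. The same energy estimate bounds the resulting change in $b$, and hence in $h$ and $X$.

Reciprocity now fixes the detected signal. Let $P$ reverse $\boldsymbol\Omega$, and let $\tilde\psi$ solve Eq. (1) with parameters $(\tilde s,-q)$. Then

$$[\tilde\psi,\psi]\equiv\langle(P\tilde\psi)V_z\psi\rangle=(\Pi\tilde\psi_-,\psi_+)-(\Pi\tilde\psi_+,\psi_-),\qquad
\partial_z[\tilde\psi,\psi]=(\tilde s-s)\langle(P\tilde\psi)\psi\rangle. \tag{14}$$

Write $\psi=\psi^r+\varphi(0)y$. Here $\psi^r$ has source $S$ and scalar data $(\varphi,\varphi')=(0,-X)$ at $z=0$, while $y$ has no source and data $(1,h)$. Both are analytic at the surface.

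We evaluate $[y(-q),\psi^r(q)]$ at $z=0$ in two ways. The boundary conditions give $(\Pi S,y_-(-q))$. Alternatively, use Eq. (8), with $Pu_e(-q)=u_e(q)$ and $Pu_o(-q)=-u_o(q)$. The mixed terms vanish because $K=J=0$ for a layer. The term with two layers is constant in $z$ and vanishes at the midplane. The remaining term is $\Delta X(q)$.

Since Eqs. (9) and (13) give $\varphi(0)=X/(m+h)$, we obtain the exact formula

$$\hat I^\pm=(\Pi S,\psi_-^r)+\frac{\Delta\,X^\pm(q)X^\pm(-q)}{m^\pm(w)+h^\pm(w,q^2)}. \tag{15}$$

The first term is analytic and uniformly bounded.

To return to the time domain, we must exclude slowly decaying oscillations, which would lie outside the region where Eq. (15) holds. Take $q$ real and $-\gamma/4\le\mathrm{Re}\,s\le\gamma$. Let $\psi_{\rm odd}$ be the part of $\psi$ that is odd under $P$. Equation (10) gives

$$\gamma\|\psi_{\rm odd}\|^2\le\tfrac14\gamma\|\psi\|^2+O(\|S\|_\partial\|\psi\|).$$

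Therefore $N\equiv\int\langle\bar\psi P\psi\rangle dz=\|\psi\|^2-2\|\psi_{\rm odd}\|^2$ is at least $\tfrac12\|\psi\|^2-O(\|S\|_\partial\|\psi\|)$. On the other hand, Eq. (14) with $\tilde\psi=\bar\psi$ gives $\mathrm{Im}\,\hat I=-N\,\mathrm{Im}\,s$, and $|\hat I|\lesssim\|S\|_\partial\|\psi\|$. Together these yield

$$\|\psi\|\lesssim\|S\|_\partial\left(1+|\mathrm{Im}\,s|^{-1}\right). \tag{16}$$

The same argument bounds the response to a volume source. The solution thus continues analytically from $\mathrm{Re}\,s>0$ to all nonreal $s$ in the strip. In particular, all slow decay rates are real, as Lehner and Wing found for isotropic scattering in a bare slab [19]. At a fixed distance from the real axis, the bound survives a small imaginary part of $q$, which is a small bounded perturbation.

Now fix $k_0$ well inside the region of analyticity, and take $|q|\le q_0\ll k_0$. For $L\ge4\pi/k_0$, each $m^\pm$ has a pole $k_c$ between $k_0/2$ and $k_0$. Deform the contour of Eq. (4) so that it crosses the real axis along $k=k_c+i\theta$, $|\theta|\le k_c/2$, and continues vertically in $s$ from the two ends.

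On the crossing, $m=-ik\coth(\theta L/2)$, so $|\mathrm{Im}\,m|\ge k_c$. Also $|\mathrm{Im}\,h|\lesssim k_c^2+q_0^2$. For small $k_0$, the denominator in Eq. (15) is therefore at least $k_c/2$ in modulus. On the vertical parts, Eq. (16) applies and $F$ decays rapidly. The whole contour has $\mathrm{Re}\,s\le-c$ for a fixed $c>0$. Collecting the residues gives our main result.

*There are constants $c,q_0,L_0>0$, depending only on the bulk medium, such that for every admissible surface, all $L\ge L_0$, $|q|\le q_0$ and $t\ge0$,*

$$I(q,t)=\sum_nA_n(q)\,e^{-\Lambda(w_n+q^2)\,t}+O(e^{-ct}). \tag{17}$$

*The $w_n(q^2)$ are the roots of $m^\pm+h^\pm=0$ below $k_c^2$. They are real for real $q$, and*

$$A_n=\tfrac12F\Lambda'\Delta|X|^2\,\nu_n,\qquad
\frac1{\nu_n}=\frac{L(w_n+h^2)+2h}{4w_n}-\partial_wh, \tag{18}$$

*with all functions evaluated at the root. The error is uniform in $L$ and $\mathcal R$. It is analytic in $q$, so Eq. (17) may be differentiated in $q$.*

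The first term of $1/\nu_n$ is $-dm/dw=\int_0^{L/2}\varphi^2dz/\varphi(0)^2$. Energy cannot grow, so $w_n\ge-q^2$, and this term is at least of order $\min(L,1/|q|)$. It dominates $\partial_wh$, so the roots are simple and $\nu_n>0$. The source affects only the amplitudes and the constant in the error, which also depends on $\sigma$.

For a half-space, $m=\mp ik$ on the two sides of a branch cut. If $h(0,q^2)>0$ there is no pole, and the same contour gives

$$I(q,t)=\frac2\pi\int_0^{k_0}dk\;F\Lambda'\Delta|X|^2\,\frac{k^2}{k^2+h^2}\,e^{-\Lambda(k^2+q^2)t}+O(e^{-ct}). \tag{19}$$

The value $h_0=h(0,0)$ is the inverse extrapolation length $1/z_0$. It is positive for any surface that leaks energy. Indeed, at the origin $y=1-h_0\xi_z+b$ at the surface, and $\langle V_zy^2\rangle\le0$ gives $D_Bh_0\ge\int\langle b\tilde Mb\rangle dz$. So $h_0=0$ requires $b=0$, and hence $\mathcal R1=1$. From here on we assume that the surface leaks and that the source couples to the diffuse field, $X(0,0)\ne0$.

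Diffusion theory follows from Eqs. (17) and (19) by replacing $\Lambda$ with $D_Bp^2$ and $h$ with $1/z_0$, and treating $\Delta|X|^2$ as constant.

## 4 Extension to absorption and transducer arrays

Uniform absorption multiplies the impulse response by $e^{-t/\tau_a}$. The measured signal is then $e^{-t/\tau_a}$ times the lossless response to a Gaussian pulse displaced by $\sigma^2/\tau_a$. The ratio $I(q,t)/I(0,t)$ changes only by this shift of the time origin, which leaves all decay rates unchanged. Losses at the surfaces are already included in $\mathcal R$.

An array can approximate the plane-wave geometry by beamforming [20]. For the element-to-element measurement of Ref. [4], we adopt the diffuse far-field approximation used there. Let the array be at distance $a$, with $a^2\gg4D_Bt$, and let two elements be separated by $\boldsymbol\rho$. A surface point $\mathbf R$ lies at distance $r=(a^2+R^2)^{1/2}$ from the source. Expanding the phase difference of two reciprocal paths to first order in $\boldsymbol\rho$ and in the entry–exit separation gives

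$$I_C(\boldsymbol\rho,t)=\int d^2R\;G(\mathbf R)\,I_{\mathbf R}\!\left(\mathbf q,\,t-\frac{2r}{c_w}\right),\qquad
\mathbf q=\frac{k_w}{r}\left[\boldsymbol\rho-\frac{\mathbf R(\mathbf R\cdot\boldsymbol\rho)}{r^2}\right]. \tag{20}$$

Here $k_w$ and $c_w$ are the wave number and speed in water, and $G$ contains directivity and geometrical spreading. The function $I_{\mathbf R}$ is Eq. (17) for the local angle of incidence, with absorption included. Using the diffusion kernel and dropping the delay recovers the form of Eq. (8) of Ref. [4]. Because the delay varies with $\mathbf R$, absorption cancels only approximately in this configuration. The results below refer to the plane-wave profile.

## 5 Results

We begin with a half-space. For sufficiently small $q$, both $h(0,q^2)$ and $X$ are nonzero. The integral in Eq. (19) is dominated by $k=0$, and the factor $t^{-3/2}$ cancels in the normalized profile:

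$$\frac{I(q,t)}{I(0,t)}=A(q)\,e^{-\Lambda(q^2)t}\,[1+O(1/t)]. \tag{21}$$

The surface and the source enter the leading term only through the time-independent factor $A(q)>0$. The decay rate of the cone is therefore the full bulk dispersion relation, of which $D_B$ is the first coefficient.

This has the following consequence. *In the one-mode case, suppose the phase function is bounded above and bounded below by some $p_{\min}>0$. Then the decay rates in Eq. (21), on any interval of small $q$, uniquely determine $v_E$, $\ell_s$ and the phase function.*

To prove this, note that the rates determine $\Lambda$ near zero by analyticity. For small real $\vartheta$, $-\Lambda(-\vartheta^2)$ is the largest eigenvalue of the self-adjoint operator $H=\vartheta v_E\mu-C$, where $\mu=\Omega_z$. The scattering integral is compact, so for $\vartheta>0$ the essential spectrum of $H$ ends at $\vartheta v_E-\gamma_s$, with $\gamma_s=v_E/\ell_s$. Normalize the phase function to mean one and take $f=1/(1-\mu+\delta)$. Then

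$$\langle f(H-\vartheta v_E+\gamma_s)f\rangle\ge\gamma_sp_{\min}\langle f\rangle^2-\vartheta v_E\langle f\rangle .$$

This is positive for small $\delta>0$, since $\langle f\rangle$ diverges as $\delta\to0$.

For every $\vartheta>0$, the top of the spectrum is thus an isolated eigenvalue. It is simple by the Perron–Frobenius theorem, because $H$ plus a large constant maps nonzero nonnegative functions to strictly positive ones. It is therefore analytic in $\vartheta$, and is fixed by $\Lambda$ near zero. It lies between $\vartheta v_E-\gamma_s$ and $\vartheta v_E$, so its ratio to $\vartheta$ tends to $v_E$ as $\vartheta\to\infty$. This determines $v_E$.

Next, the Legendre recurrence turns the eigenvalue equation into

$$\Lambda=\cfrac{a_1v_E^2p^2}{\gamma_1-\Lambda+\cfrac{a_2v_E^2p^2}{\gamma_2-\Lambda+\cdots}},\qquad a_l=\frac{l^2}{4l^2-1}. \tag{22}$$

The coefficient of $p^{2l}$ in $\Lambda$ involves only $v_E$ and $\gamma_1,\dots,\gamma_l$. It contains $\gamma_l$ only through the term $(-1)^{l-1}v_E^{2l}a_1\cdots a_l/(\gamma_1^2\cdots\gamma_{l-1}^2\gamma_l)$. The $\gamma_l$ are thus determined in turn. Finally $g_l\to0$, so $\gamma_s=\lim\gamma_l$ and $g_l=1-\gamma_l/\gamma_s$. This completes the proof.

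Recursive recovery of Legendre moments is familiar from infinite-medium inverse problems with known speed [21]. Other methods use ballistic and singly scattered waves [22] or early arrivals [23]. Here only the late, normalized backscattering is used, through an unknown surface and with unknown speed.

The analytic continuation is ill-conditioned, so in practice one would use the first coefficients. With $\eta=\gamma_1/\gamma_2$, Eq. (22) gives

$$E=\frac{D_B\ell^{*2}}{3}\left(1-\frac{4\eta}{5}\right). \tag{23}$$

The inequality $1-P_2(\mu)\le3(1-\mu)$ implies $\eta\ge1/3$, and $\eta\le1$ whenever $g_2\le g_1$. In that case $45E/(11D_B)\le\ell^{*2}\le15E/D_B$. The quadratic and quartic terms of the decay rate alone then fix $v_E=3D_B/\ell^*$ to within a factor $\sqrt{11/3}\approx1.9$.

We now turn to a finite slab, again with any number of modes. Each term of Eq. (17) narrows at its own rate. Differentiating $m+h=0$ gives $dw_n/dq^2=\nu_n\,\partial_{q^2}h$, so

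$$D_n\equiv\frac{d\Lambda(w_n+q^2)}{dq^2}\bigg|_{q=0}=\Lambda'(w_n)\left[1+\nu_n\,\partial_{q^2}h\right]. \tag{24}$$

This relation is exact. Up to the remainder in Eq. (17), the curvature $-\tfrac12\partial_q^2\ln I$ at $q=0$ is the average of $D_nt-\partial_{q^2}\ln A_n$ with weights $A_ne^{-\Lambda(w_n)t}$. At late times its slope is $D_1$. The transmitted signal $(\hat I^+-\hat I^-)/2$ has the same poles. Agreement between reflection and transmission, as reported in Ref. [4], therefore cannot by itself distinguish $D_1$ from $D_B$.

For a fixed surface and large $L$, the equation $k\tan(kL/2)=h$ gives $w_1=\pi^2/(L+2z_0)^2+O(L^{-5})$. Equations (18) and (24) become

$$D_1=D_B+\frac{2\pi^2E}{(L+2z_0)^2}+\frac{4\pi^2D_Bz_0^2\,\partial_{q^2}h}{(L+2z_0)^3}+O(L^{-4}). \tag{25}$$

The leading correction can be removed using the cone itself. Write the late-time decay rate of the normalized profile as $D_1q^2+E_1q^4+\dots$. The $q^2$-derivatives of $w_1$ are $O(L^{-3})$, so $E_1=E+O(L^{-2})$, and

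$$D_B=D_1-\frac{2\pi^2E_1}{L^2}+O(L^{-3}). \tag{26}$$

This reduces the systematic error from order $L^{-2}$ to order $L^{-3}$. It requires no knowledge of the absorption, the surface, the phase function or the mode structure.

When the surfaces reflect strongly, $z_0$ is comparable to $L$ and the surface term in Eq. (24) must be kept. The uniformity in $\mathcal R$ allows us to evaluate it. For the solution $y$, the flux at the surface is $J=-\Delta h=-(u_e,(1-\mathcal R)y_-)$. Let $\varepsilon=\|1-\mathcal R\|$. Equations (12) and (13) show that $h$ and $b$ are $O(\varepsilon)$, so $y_-=u_e+O(\varepsilon)$ and

$$h=\frac{(u_e,(1-\mathcal R)u_e)}{\Delta}+O(\varepsilon^2). \tag{27}$$

The error is analytic in $(w,q)$, so this may be differentiated.

Consider the one-mode case. Let a fraction $T(\mu)$ of the incident energy escape, a fraction $d$ be reflected diffusely, and the rest be reflected specularly. Then $(1-\mathcal R)f=Tf+d\,[f-(1,f)/(1,1)]$. At $w=0$, Eqs. (5) and (6) give

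$$u_e=1-i\ell^*q\Omega_x-\eta\ell^{*2}q^2\left(\Omega_x^2-\tfrac13\right)+\dots,\qquad
\Delta=D_B+\left(2E-\tfrac13D_B\ell^{*2}\right)q^2+\dots$$

Let $\Sigma$ be the mean of $1-\mu^2$ with weight $\mu T(\mu)$. Using $(\Omega_x,\Omega_x)=v_E/16$ in Eq. (27), we find

$$\partial_{q^2}h=h_0\left[\ell^{*2}(1+2\eta)\left(\frac13-\frac\Sigma2\right)-\frac{2E}{D_B}\right]-\frac{3}{16}\,d\,\ell^*+O(\varepsilon^2\ell^*). \tag{28}$$

With $\phi=\nu_1h/w_1$, Eq. (24) now reads

$$\frac{D_1}{D_B}=1+\frac{w_1\ell^{*2}}{3}\left[\left(2-\frac{8\eta}{5}\right)(1-\phi)+(1+2\eta)\left(1-\frac{3\Sigma}{2}\right)\phi\right]-\frac{3}{16}\,d\,\ell^*\nu_1, \tag{29}$$

with an error $O(w_1^2\ell^{*4}+\varepsilon^2\ell^*\nu_1)$. This holds for any ratio $z_0/L$. The weight $\phi$ rises from zero for $z_0\ll L$ to one for $z_0\gg L$.

For a smooth surface that transmits best near the normal, $\Sigma\le1/2$. The correction is then positive for $\eta\le1$, which is the sign found in the simulations of Ref. [10]. Roughness acts in the opposite direction. As $T\to0$, we have $\nu_1\to2/L$, and Eq. (29) reduces to $1-3d\ell^*/8L$, Fuchs's size effect for the conductivity of thin films [24].

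Roughness can also change the late-time law in a half-space. If the flux-averaged transmission satisfies $\bar T\ll d\ll1$, then $h_0\simeq3\bar T/4\ell^*$, and $h(0,q^2)$ turns negative beyond $q^2\ell^{*2}\simeq4\bar T/d$. The denominator $\sqrt{-w}+h$ then has a zero at $w\simeq-h^2$. This is a diffusion mode bound to the surface. It decays more slowly than the bulk rate $\Lambda(q^2)$ and controls the wings of the cone at the latest times.

To indicate the size of these effects, we insert the parameters of Ref. [4] into Eq. (29): $L=25$ mm, $\ell_s=1.1$ mm and $T=0.25$, with $z_0$ as defined there. We take $T$ independent of angle and use a Henyey–Greenstein phase function, for which $\eta=1/(1+g_1)$.

| $\ell^*$ | $w_1\ell^{*2}$ | $\ell^*\nu_1$ | $\phi$ | $D_1/D_B-1$ |
|---|---|---|---|---|
| 4 mm | 0.056 | 0.21 | 0.81 | $0.012-0.039\,d$ |
| 8 mm | 0.123 | 0.51 | 0.90 | $0.024-0.096\,d$ |

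For smooth surfaces the shift lies within the reported 4% uncertainty. For rough surfaces it can be comparable to that uncertainty. At $t=100$ µs, the quartic term of Eq. (23) adds about 4 to 16% to the exponent at the $1/e$ point of the cone.

These figures are only indicative and are not a reanalysis of the data. The sample is elastic and thin, more than one term of Eq. (17) contributes in the measured time window, and we have not evaluated $L_0$ or the constants in the error terms.

## 6 Conclusions

We have obtained the dynamic CBS profile of a three-dimensional slab from radiative transfer, with an exponentially small error that is uniform in thickness and surface reflectivity. The decay rates are fixed by two analytic functions, the bulk dispersion $\Lambda$ and the Robin coefficient $h$. They give the difference between the measured narrowing rate and $D_B$, and a way to remove its leading part using the cone alone. For a one-mode half-space, the cone determines $v_E$, $\ell_s$ and the whole phase function, whereas its diffusive exponent contains only $D_B$.

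The theory assumes the ladder and maximally crossed approximation, so it does not describe localization or recurrent scattering. Equations (17)–(21) and (24)–(27) include mode conversion and resonant storage. The unique recovery of the microscopic parameters has been established only for one mode.
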